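\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\LTd}{\mathfrak{t}^{\ast}}
\newcommand{\Waff}{W^{\mathrm{aff}}}
\newcommand{\Wext}{\tilde{W}^{\mathrm{aff}}}
\newcommand{\Wfin}{W^{\mathrm{fin}}}
\newcommand{\tW}{\tilde{W}}
\newcommand{\IndCoh}{\operatorname{IndCoh}}
\newcommand{\QCoh}{\operatorname{QCoh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
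\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\title{Descent to the Coarse Quotient via Reflection Hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gannon's theorem that sheaves on the coarse quotient $\LTd\sslash\Waff$ are the same as $\Waff$-equivariant sheaves on $\LTd$ for which every stabilizer acts trivially on the corresponding fiber. Full faithfulness and the pointwise criterion are obtained together, by testing the unit of one adjunction against invariants of stabilizers. The argument applies unchanged to extended affine Weyl groups and to finite pseudo-reflection groups, and it uses neither coinvariant algebras nor Schubert calculus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a split reductive group over a field $k$ of characteristic zero, with maximal torus $T$, Cartan subalgebra $\mathfrak{t}$, roots $\Phi$ and Weyl group $\Wfin$. The affine Weyl group $\Waff = \mathbb{Z}\Phi \rtimes \Wfin$ and the extended affine Weyl group $\Wext = X^{\bullet}(T) \rtimes \Wfin$ act on $\LTd$. The purpose of this paper is to give a simpler proof of the following theorem of Gannon.

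\begin{Theorem}\label{main} (\cite[Theorems 1.1, 4.19, 4.24]{Gan})
Let $\tW$ be $\Waff$ or $\Wext$. The pullback functor
\[\IndCoh(\LTd\sslash\tW) \to \IndCoh(\LTd/\tW) = \IndCoh(\LTd)^{\tW}\]
is fully faithful. An object $M$ belongs to its essential image if and only if $\Waff_x$ acts trivially on $x^!M$ for all field-valued points $x$ of $\LTd$.
\end{Theorem}

No boundedness or coherence assumption is made on $M$. We recall the coarse quotient in Section \ref{definition}, describe the proof in Section \ref{outline}, and compare it with earlier work in Section \ref{earlier}. The other characterizations of the essential image given in \cite{Gan} are recovered in Corollaries \ref{finite} and \ref{affine}.

\subsection{The Coarse Quotient}\label{definition}
It costs nothing to treat the finite and affine cases together. Let $V = \Spec(S)$ be an affine space over $k$, let $\tW$ be a discrete group acting on $V$ by affine transformations, and let $W \subseteq \tW$ be a normal subgroup which acts faithfully. By a \textit{reflection} we mean an element $r \neq 1$ of $W$ whose fixed locus is a hyperplane; its order need not be two. We write $i_r: Z_r \hookrightarrow V$ for this hyperplane and $\alpha_r \in S$ for an equation of it. Our standing assumption is that
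\begin{equation}\label{star}\tag{$*$}
\text{for every field-valued point $x$ of $V$, the stabilizer $W_x$ is finite and generated by reflections.}
\end{equation}
Theorem \ref{main} concerns the case $V = \LTd$ and $W = \Waff$, where \eqref{star} is classical; see Lemma \ref{stabilizers}.

For a finite subset $F \subseteq \tW$, the \textit{union of graphs} $\Gamma_F$ is the scheme-theoretic image of
\[\nu: F \times V \to (\tW/W) \times V \times V, \qquad (g, y) \mapsto (gW, gy, y).\]
Thus $\nu^*: \OO(\Gamma_F) \to \OO(F \times V)$ is injective. Put $\Gamma := \colim_F \Gamma_F$, and let $t$ and $s$ be its projections to the first and second copy of $V$. Left multiplication on the first two coordinates gives an action of $\tW$ on $\Gamma$, for which $t$ is equivariant and $s$ is invariant. If $\tW = W$, then $\Gamma$ is the union of graphs $\Gamma_W \subseteq V \times V$. In general it is the balanced product $\tW \times^W \Gamma_W$ used in \cite[Section 4.2]{Gan}.

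\begin{Definition}\label{coarse} (\cite[Definition 4.6]{Gan})
The \textit{coarse quotient} $Q$ is the prestack obtained by realizing the nerve $\Gamma_{\bullet}$ of the groupoid $\Gamma \rightrightarrows V$. When $V = \LTd$ and $W = \Waff$, it is denoted $\LTd\sslash\tW$.
\end{Definition}

This definition presupposes that $\Gamma_{\bullet}$ is a groupoid object in prestacks. We check this in Appendix \ref{groupoid}, so that no result of \cite{Gan} is assumed. The map of groupoids $\nu: \tW \times V \to \Gamma$ induces maps
\[V \xrightarrow{q} V/\tW \xrightarrow{\phi} Q, \qquad \pi := \phi \circ q.\]

\subsection{Descent via Reflection Hyperplanes}\label{outline}
The proof is organized around the following condition.

\begin{Definition}
For a reflection $r$, an $\langle r \rangle$-equivariant sheaf $M$ on $V$ is \textit{$r$-trivial} if $r$ acts trivially on $i_r^!M$. We let $\C \subseteq \IndCoh(V)^{\tW}$ be the full subcategory of objects which are $r$-trivial for every reflection $r \in W$.
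\end{Definition}

\begin{Theorem}\label{general}
Assume \eqref{star}. Then $\phi^!$ is an equivalence from $\IndCoh(Q)$ onto $\C$. Moreover, $M \in \C$ if and only if $W_x$ acts trivially on $x^!M$ for all field-valued points $x$ of $V$.
\end{Theorem}

To each field-valued point $x$ we attach the exact functor $\Psi_x$ which takes $W_x$-invariants and then localizes at the image of $x$ in $\Spec(S^{W_x})$. There are two steps.

\begin{enumerate}
\item \textit{The functors $\Psi_x$ detect nonzero objects of $\C$} (Proposition \ref{detect}). A hyperplane is cut out by one equation, so $r$-triviality passes from a complex to its cohomology modules. In such a module, an element whose annihilator is the prime ideal of $x$ is fixed by all reflections in $W_x$.

\item \textit{Each $\Psi_x$ inverts the unit $M \to \phi^!\phi_*M$} (Proposition \ref{unit}). This is dual to the observation that, near $x$, gluing the graphs together does not change the $W_x$-invariant functions on them.
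\end{enumerate}

For $M \in \C$, the cone of the unit lies in $\C$ and is killed by every $\Psi_x$, so it vanishes. This gives both full faithfulness and the essential image.

\subsection{Relation to Earlier Work}\label{earlier}
The coarse quotient of a Coxeter group was introduced by Ben-Zvi and Gunningham \cite{BZG}. Descent at the level of abelian categories was studied by Lonergan \cite{Lo, LoRemark} and Ginzburg \cite{Gin} in terms of the nil-Hecke algebra. A recent algebraic treatment for modules over a finite Weyl group is in \cite[Section 2]{GG}, and related descent conditions on tori appear in \cite[Section 7]{JY}. For good quotients, pointwise criteria for bounded above complexes with coherent cohomology are due to Nevins \cite{Nev} and Rydh \cite{Ryd}.

The proof in \cite{Gan} first establishes descent over coinvariant algebras and deduces the finite case. It then computes the fibers of $\phi$ over field-valued points and proves base change for them. It relies on the flatness of $\Gamma_F$ for Bruhat-closed $F$, which is obtained from the Schubert calculus of the integral Weyl groups. The proof below needs none of these steps. Its inputs are \eqref{star}, the formal properties of $\IndCoh$, and duality for finite morphisms. Flatness enters only in the appendix, where the Chevalley--Shephard--Todd theorem suffices.

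Several ingredients are borrowed. The use of the left adjoint $\phi_*$ and of the generator $q_*\omega_V$ follows \cite[Section 4.3]{Gan}. The condition of $r$-triviality occurs in \cite[Propositions 2.19, 2.20]{Gan}; for a module and a reflection of order two, it is a form of Lonergan's condition that a Demazure operator be defined \cite{LoRemark}. The separation of cosets in Lemma \ref{graphs}(1) is a variant of \cite[Lemma 3.6]{Gan}. Step (2) is modelled on the usual proof that pullback from a good quotient is fully faithful \cite[Proposition 4.5]{Alp}. The simplification comes from replacing the fibers of $\phi$ by the functors $\Psi_x$, and from the associated prime argument in step (1).

\subsection{Conventions}\label{conventions}
We use the framework of \cite{GR1, GR2}. Prestacks are regarded as functors on eventually coconnective affine schemes of finite type, which is all that $\IndCoh$ depends on. Discrete groups are regarded as ind-schemes, and $f_*$ denotes the $\IndCoh$ pushforward. Functors on sheaves are derived. We use the following standard facts.

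\begin{enumerate}
\item[(F1)] Groupoid objects in prestacks are effective, and colimits of prestacks commute with base change \cite[Section 6.1]{Lur}.

\item[(F2)] $\IndCoh$, with $!$-pullback, takes colimits of prestacks to limits. If $f$ is ind-schematic and ind-proper, then $f^!$ has a left adjoint $f_*$ satisfying base change against $!$-pullback, and $\IndCoh$ satisfies descent along $f$ if $f$ is also surjective. On an ind-scheme $X = \colim X_j$, the dualizing sheaf $\omega_X$ is the colimit of the pushforwards of the $\omega_{X_j}$ \cite[Chapter 3]{GR2}.

\item[(F3)] For a smooth affine scheme $X$, global sections identify $\IndCoh(X)$ with the unbounded derived category of $\OO(X)$-modules. The functor $\Upsilon_X = - \otimes \omega_X: \QCoh(X) \to \IndCoh(X)$ is also an equivalence, and $\Upsilon$ intertwines $*$-pullback with $!$-pullback \cite[Chapters 4--6]{GR1}.

\item[(F4)] (Duality) If $X \to \Spec(R)$ is a finite morphism of finite type schemes, the complex of global sections of $\omega_X$ is $\RHom_R(\OO(X), \omega_{\Spec(R)})$. This identification is functorial in $X$, with trace maps dual to pullback of functions.
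\end{enumerate}

By (F3), we view $M \in \IndCoh(V)^{\tW}$ as an equivariant complex of $S$-modules, with cohomology modules $\HH^n(M)$. As in \cite{Gan}, the fiber at a field-valued point $x$ of a smooth scheme is $x^!M := x^*\Upsilon^{-1}M$. A finite group \textit{acts trivially} on a complex if it acts trivially on its cohomology.

\section{Restriction to Reflection Hyperplanes}

\subsection{Preliminary Results}
We begin with two well known facts.

\begin{Lemma}\label{stabilizers}
The action of $\Waff$ on $\LTd$ satisfies \eqref{star}.
\end{Lemma}

\begin{proof}
The group $\Waff_x$ contains no nontrivial translation, so it is finite. Its fixed locus $E$ is an affine subspace defined over $\mathbb{Q}$. Since $E$ contains $x$, the group $\Waff_x$ is the full pointwise stabilizer of $E$, and hence of $E(\mathbb{R})$. In a discrete Euclidean reflection group, the pointwise stabilizer of a nonempty subset is generated by reflections \cite[Chapter V, \S 3.3]{Bou}.
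\end{proof}

\begin{Lemma}\label{fibers} (\cite{Nee})
Let $N$ be a nonzero object of the derived category of a Noetherian ring $A$. Then $\kappa(\p) \otimes^L_A N \neq 0$ for some prime ideal $\p$.
\end{Lemma}

\begin{proof}
Choose an ideal $I$ maximal among those with $A/I \otimes^L_A N \neq 0$. A finitely generated $A/I$-module has a finite filtration whose subquotients are of the form $A/\p$ with $\p \supseteq I$ prime. It follows that $I$ is prime, and that $- \otimes_A^L N$ kills all torsion $A/I$-modules. In particular it kills $\kappa(I)/(A/I)$, so $\kappa(I) \otimes^L_A N \simeq A/I \otimes^L_A N \neq 0$.
\end{proof}

\subsection{From Fibers to Cohomology Modules}
Let $r$ be a reflection; it has finite order by \eqref{star}. An $\langle r \rangle$-representation, or a complex of them, is the direct sum of its invariants and a canonical complement, which we denote by $(-)'$. The functor $(-)'$ is exact, and $M$ is $r$-trivial exactly when $(i_r^!M)' = 0$. In particular $\C$ is closed under cones.

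\begin{Lemma}\label{rankone}
For an $\langle r \rangle$-equivariant sheaf $M$ on $V$, the following are equivalent:
\begin{enumerate}
\item $M$ is $r$-trivial.
\item $r$ acts trivially on $x^!M$ for all field-valued points $x$ of $Z_r$.
\item $\HH^n(M)$ is $r$-trivial for all $n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $r$ acts trivially on $Z_r$, the summand $(i_r^!M)'$ is a sheaf on $Z_r$, and its fiber at $x$ is $(x^!M)'$. Thus $(1) \Leftrightarrow (2)$ by Lemma \ref{fibers}.

The resolution $\alpha_rS \hookrightarrow S$ of $\OO(Z_r)$ gives an equivariant fiber sequence
\[i_{r*}i_r^!M \to M \to \Hom_S(\alpha_rS, M).\]
The module $\alpha_rS$ is free, so $\Hom_S(\alpha_rS, -)$ commutes with cohomology. Therefore $M$ is $r$-trivial if and only if
\[\HH^n(M)' \to \Hom_S(\alpha_rS, \HH^n(M))'\]
is bijective for all $n$. Applying this criterion both to $M$ and to each $\HH^n(M)$ gives $(1) \Leftrightarrow (3)$.
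\end{proof}

\subsection{Local Invariants}
Let $x$ be a field-valued point of $V$. Write $R_x := S^{W_x}$, and let $\q_x \subseteq R_x$ be the prime ideal of invariant functions vanishing at $x$. For an $S$-module $N$ with a compatible $W_x$-action, or a complex of such, set
\[\Psi_x(N) := (N^{W_x})_{\q_x}.\]
As $W_x$ is finite and $k$ has characteristic zero, $\Psi_x$ commutes with colimits and with taking cohomology.

\begin{Proposition}\label{detect}
If $M \in \C$ is nonzero, then $\Psi_x(M) \neq 0$ for some $x$.
\end{Proposition}

\begin{proof}
Choose $n$ such that $N := \HH^n(M)$ is nonzero. By Lemma \ref{rankone}, $N$ is $r$-trivial for every reflection $r$. Hence $r$ acts trivially on
\[\HH^0(i_r^!N) = \{m \in N : \alpha_r m = 0\}.\]
Since $S$ is Noetherian, $N$ has an associated prime: there is some $m \in N$ whose annihilator is a prime ideal $\p$. Let $x \in V(\kappa(\p))$ be the corresponding point. For each reflection $r \in W_x$ we have $\alpha_r \in \p$, and so $rm = m$. By \eqref{star}, $m$ is $W_x$-invariant. Its annihilator in $R_x$ is $\q_x$, so it defines a nonzero element of $\Psi_x(N) = \HH^n(\Psi_x(M))$.
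\end{proof}

\section{Invariant Functions on the Union of Graphs}

The following lemma is the only computation with $\Gamma$ that we need. We regard $\OO(\Gamma_F)$ and $\OO(F \times V)$ as $S$-modules through the maps $t$ and $t \circ \nu$. Both are finitely generated.

\begin{Lemma}\label{graphs}
Let $x$ be a field-valued point of $V$, and let $F \subseteq \tW$ be a finite union of cosets $C = W_xg$.
\begin{enumerate}
\item There is some $f \in R_x$ with $f(x) \neq 0$ such that, after inverting $t^*f$, the scheme $\Gamma_F$ is the disjoint union of the $\Gamma_C$.
\item The map $\Psi_x(\nu^*): \Psi_x(\OO(\Gamma_F)) \to \Psi_x(\OO(F \times V))$ is bijective.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $g, g' \in F$ lie in different $W_x$-cosets, and put $w := g'g^{-1}$. If $w \notin W$, the graphs of $g$ and $g'$ are disjoint. If $w \in W$, then $t$ maps their intersection into the fixed locus of $w$, which does not contain $x$ because $w \notin W_x$. Choose a function which vanishes on these finitely many fixed loci but not at $x$, and let $f$ be the product of its $W_x$-translates.

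(2) By (1), we may assume that $F$ is a single coset. Then $W_x$ permutes the components of $F \times V$ simply transitively, so every invariant function on $F \times V$ is pulled back from the second factor. Such a function has the form $\nu^*s^*h$ with $h \in S$, and $s^*h$ is invariant. Thus $\nu^*$ is surjective on invariants. It is injective by the definition of $\Gamma_F$.
\end{proof}

\section{Descent to the Coarse Quotient}

\subsection{The Unit of the Adjunction}
By (F1), we have
\[V \times_{V/\tW} V \simeq \tW \times V, \qquad V \times_Q V \simeq \Gamma,\]
and the natural map between these fiber products is $\nu$. Any map from an affine scheme to $V/\tW$ or to $Q$ lifts to $V$, so $q$ and $\pi$ are ind-finite. By (F2), the functors $q^!$ and $\pi^!$ are conservative and have left adjoints $q_*$ and $\pi_*$. Since $q^!\phi^! = \pi^!$, the functor $\phi^!$ is conservative and preserves limits as well as colimits. It therefore has a left adjoint $\phi_*$, and $\phi_*q_* \simeq \pi_*$. Let $\eta_M: M \to \phi^!\phi_*M$ denote the unit.

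\begin{Proposition}\label{unit}
For every $M \in \IndCoh(V)^{\tW}$ and every field-valued point $x$, the map $\Psi_x(\eta_M)$ is an isomorphism.
\end{Proposition}

\begin{proof}
The sheaf $\omega_V$ generates $\IndCoh(V)$ under shifts and colimits, and $q^!$ is conservative, so $q_*\omega_V$ generates $\IndCoh(V)^{\tW}$. All functors involved preserve colimits. We may therefore take $M = q_*\omega_V$, so that $\phi^!\phi_*M = \phi^!\pi_*\omega_V$.

We have $V/\tW \times_Q V \simeq \Gamma/\tW$, and the map $(q, \mathrm{id})$ from $V = (\tW \times V)/\tW$ to this fiber product is $\nu/\tW$. Base change thus identifies $\eta_M$, equivariantly, with the trace map
\[t_*\nu_*\omega_{\tW \times V} \to t_*\omega_{\Gamma}.\]
This is the filtered colimit of the trace maps
\begin{equation}\label{trace}
t_*\nu_*\omega_{F \times V} \to t_*\omega_{\Gamma_F},
\end{equation}
where $F$ runs over the finite unions of cosets $W_xg$. It suffices to show that $\Psi_x$ inverts each of these.

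Put $R := R_x$ and $\omega := \omega_{\Spec(R)}$. The maps from $F \times V$ and $\Gamma_F$ to $\Spec(R)$ induced by $t$ are finite and $W_x$-invariant. By (F4), the map \eqref{trace} is the $W_x$-equivariant map of complexes of $R$-modules
\[\RHom_R(\OO(F \times V), \omega) \to \RHom_R(\OO(\Gamma_F), \omega)\]
dual to $\nu^*$. On finitely generated modules, $\RHom_R(-, \omega)$ commutes with localization. It also commutes with taking $W_x$-invariants, since these are the image of the averaging idempotent. Applying $\Psi_x$ to \eqref{trace} therefore gives the dual of $\Psi_x(\nu^*)$, which is an isomorphism by Lemma \ref{graphs}(2).
\end{proof}

\subsection{Full Faithfulness and the Essential Image}
We now prove Theorem \ref{general}. Together with Lemma \ref{stabilizers}, it gives Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{general}]
Since each $W_x$ is generated by reflections, the pointwise description of $\C$ is the equivalence $(1) \Leftrightarrow (2)$ of Lemma \ref{rankone}.

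Next, $\phi^!$ takes values in $\C$. Indeed, for a reflection $r$, the map $\nu$ sends $\langle r \rangle \times Z_r$ into the identity section of $\Gamma$. The map of groupoids $(\langle r \rangle \times Z_r \rightrightarrows Z_r) \to (\Gamma \rightrightarrows V)$ thus factors through the trivial groupoid on $Z_r$. Hence $Z_r/\langle r \rangle \to Q$ factors through $Z_r$, and $r$ acts trivially on $i_r^!$ of any sheaf pulled back from $Q$.

Now let $M \in \C$. The cone of $\eta_M: M \to \phi^!\phi_*M$ lies in $\C$, and it is killed by every $\Psi_x$ by Proposition \ref{unit}. By Proposition \ref{detect}, it is zero. So $\eta_M$ is an isomorphism, and the essential image of $\phi^!$ is $\C$.

Finally, let $N \in \IndCoh(Q)$, with counit $\epsilon_N: \phi_*\phi^!N \to N$. We have $\phi^!(\epsilon_N) \circ \eta_{\phi^!N} = \mathrm{id}$, and we have just shown that $\eta_{\phi^!N}$ is an isomorphism. As $\phi^!$ is conservative, $\epsilon_N$ is an isomorphism. Therefore $\phi^!$ is fully faithful.
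\end{proof}

\subsection{Finite Pseudo-Reflection Groups}
The finite case is now a special case of the theorem. The following statement contains \cite[Theorem 1.6]{Gan}.

\begin{Corollary}\label{finite}
Let $H \subseteq \mathrm{GL}(V)$ be a finite group generated by pseudo-reflections, and let $V\sslash H := \Spec(S^H)$. Pullback $\IndCoh(V\sslash H) \to \IndCoh(V)^H$ is fully faithful, and the following are equivalent for $M \in \IndCoh(V)^H$:
\begin{enumerate}
\item $M$ descends to $V\sslash H$.
\item $H_x$ acts trivially on $x^!M$ for all field-valued points $x$.
\item $M$ is $r$-trivial for every pseudo-reflection $r \in H$.
\item $M$ descends to $V\sslash\langle r \rangle$ for every pseudo-reflection $r \in H$.
\end{enumerate}
The same holds for $\QCoh$, with $*$-pullbacks in place of $!$-pullbacks.
\end{Corollary}

\begin{proof}
Steinberg's theorem \cite[Theorem 1.5]{Ste} says that point stabilizers in $H$ are generated by pseudo-reflections. It is stated over $\mathbb{C}$, which suffices because $H$ and any given point are defined over a finitely generated field. So \eqref{star} holds for $W = \tW = H$. By Lemma \ref{chevalley}, $\Gamma_{\bullet}$ is the \v{C}ech nerve of the finite surjection $V \to V\sslash H$, and so $\IndCoh(V\sslash H) \simeq \IndCoh(Q)$ by (F2). Theorem \ref{general} now gives full faithfulness and $(1) \Leftrightarrow (2) \Leftrightarrow (3)$. The equivalence $(1) \Leftrightarrow (3)$ for the group $\langle r \rangle$ gives $(3) \Leftrightarrow (4)$. The quotients $V\sslash H$ and $V\sslash\langle r \rangle$ are smooth, so the last claim follows from (F3).
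\end{proof}

Since $r$-triviality depends only on the conjugacy class of $r$, for a Coxeter group it is enough to test simple reflections. This recovers Lonergan's criterion \cite{LoRemark} for the reflection representation.

\begin{Remark}
The pointwise criterion is stated in \cite[Lemma 1.4]{Gan} for arbitrary finite groups, and is proved there for pseudo-reflection groups. For unbounded complexes it fails in the larger generality, so the reflections in Proposition \ref{detect} are needed. Let $H = \{\pm 1\}$ act on $S = k[a, b]$ by scaling the variables. Let $N \in \QCoh(\mathbb{A}^2)^H$ be the complex with $S^2$ in every degree and differential
\[\begin{pmatrix} ab & -a^2 \\ b^2 & -ab \end{pmatrix} = \begin{pmatrix} a \\ b \end{pmatrix}\begin{pmatrix} b & -a \end{pmatrix}.\]
As $S$ has finite global dimension, this complex computes its own derived fibers, so all stabilizers act trivially on them. Each cohomology module of $N$ is one-dimensional and spanned by the odd vector $(a, b)$. Hence $N \neq 0$ while $N^H = 0$. But $N \simeq S \otimes^L_{S^H} N_0$ would force $N_0 \simeq N^H = 0$, so $N$ does not descend.
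\end{Remark}

\subsection{Equivalent Conditions for the Affine Weyl Group}
We finish with the remaining conditions of \cite[Theorem 4.24]{Gan}.

\begin{Corollary}\label{affine}
Let $\tW$ be $\Waff$ or $\Wext$. Each of the following conditions on $M \in \IndCoh(\LTd)^{\tW}$ is equivalent to $M$ descending to $\LTd\sslash\tW$:
\begin{enumerate}
\item $M$ descends to $\LTd\sslash\langle r \rangle$ for every reflection $r \in \Waff$.
\item $M$ descends to $\LTd\sslash W'$ for every finite parabolic subgroup $W' \subseteq \Waff$.
\item Every $\HH^n(M)$ descends to $\LTd\sslash\tW$.
\end{enumerate}
If $\tW = \Wext$ and the derived group of $G$ is simply connected, the same is true of the conditions:
\begin{enumerate}
\item[(4)] $M$ descends to $\LTd\sslash\langle r \rangle$ for every simple reflection $r \in \Wfin$.
\item[(5)] $M$ descends to $\LTd\sslash\Wfin$.
\end{enumerate}
\end{Corollary}

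\begin{proof}
By Theorem \ref{general}, $M$ descends if and only if it is $r$-trivial for all reflections $r \in \Waff$. This is equivalent to (3) by Lemma \ref{rankone}.

A finite subgroup of $\Waff$ fixes a point, which we may take as the origin. So by Corollary \ref{finite}, each of (1), (2), (4) and (5) says that $M$ is $r$-trivial for a certain set of reflections $r$. It remains to see that this set meets every $\tW$-conjugacy class of reflections. For (1) and (2), this holds because every reflection is conjugate to a simple affine reflection. For (4) and (5), let $r$ be the reflection in the hyperplane $\alpha^{\vee} = n$. The hypothesis on $G$ provides $\mu \in X^{\bullet}(T)$ with $\langle \mu, \alpha^{\vee} \rangle = n$. Translation by $\mu$ conjugates $s_{\alpha}$ to $r$, and $s_{\alpha}$ is conjugate to a simple reflection of $\Wfin$.
\end{proof}

\appendix

\section{The Union of Graphs is a Groupoid}\label{groupoid}

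Here we verify that Definition \ref{coarse} makes sense under assumption \eqref{star}. We use the Chevalley--Shephard--Todd theorem \cite[Chapter V, \S 5]{Bou}: if $H \subseteq \mathrm{GL}(V)$ is a finite group generated by pseudo-reflections, then $S^H$ is a polynomial ring and $S$ is a finite free $S^H$-module. The next lemma is a standard consequence; compare \cite[Proposition A.2]{Gan}.

\begin{Lemma}\label{chevalley}
For such a group $H$, we have $\Gamma_H = V \times_{V\sslash H} V$, and this scheme is flat over either factor.
\end{Lemma}

\begin{proof}
The ring $S \otimes_{S^H} S$ is free over $S$, so it embeds in its generic fiber. By Galois theory, the generic fiber is $\prod_H \operatorname{Frac}(S)$. Hence $S \otimes_{S^H} S$ is the image of $S \otimes_k S$ in $\OO(H \times V)$, which is $\OO(\Gamma_H)$.
\end{proof}

\begin{Proposition}
The ind-scheme $\Gamma$ is a subgroupoid of $(\tW/W) \times V \times V \rightrightarrows V$. The classical fiber products $\Gamma \times_V \cdots \times_V \Gamma$ agree with the derived ones, so the nerve $\Gamma_{\bullet}$ is a groupoid object in prestacks.
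\end{Proposition}

\begin{proof}
For any field-valued point $x$, the finite group $W_x$ fixes a $k$-point, so Lemma \ref{chevalley} applies to it. Each $\Gamma_{W_xg}$ is isomorphic to $\Gamma_{W_x}$ compatibly with $t$. By Lemma \ref{graphs}(1), it follows that
\begin{equation}\label{flat}
\text{if $F = W_xF$, then $t: \Gamma_F \to V$ is flat over a neighborhood of $x$.}
\end{equation}

The ind-scheme $\Gamma$ contains the identity section and is stable under inversion. For composition, let $E, F \subseteq \tW$ be finite, and form the classical fiber product $\Gamma_E \times_{s, V, t} \Gamma_F$. If $F = W_xF$, then by \eqref{flat} the maps
\[\OO(\Gamma_E) \otimes_S \OO(\Gamma_F) \to \prod_E \OO(\Gamma_F) \to \OO(E \times F \times V)\]
are injective over a neighborhood of $x$. Over this neighborhood, composition therefore factors through $\Gamma_{EF}$. For arbitrary $F$, apply this to $W_xF$. Finitely many of the resulting neighborhoods cover $V$, so composition factors through $\Gamma$.

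For the second claim, it suffices by induction to show that
\[\colim_F\, (Z \times_V \Gamma_F)^{\mathrm{cl}} \to \colim_F\, (Z \times_V \Gamma_F)\]
is an isomorphism for every classical affine scheme $Z$ of finite type over $V$. Here the fiber products are derived and are formed using $t$. Let $X \to V$ be an eventually coconnective affine scheme of finite type. On the Noetherian topological space underlying $X$, maps over $V$ into the terms above form sheaves of uniformly truncated spaces, and so do their filtered colimits. We may therefore compare stalks. At a point of $X$ lying over $x$, restrict both colimits to the cofinal family of sets $F = W_xF$. By \eqref{flat}, each term then induces an isomorphism on that stalk.
\end{proof}

\begin{thebibliography}{BZG17}

\bibitem[Alp13]{Alp} J. Alper, \textit{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013), 2349--2402.

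\bibitem[BZG17]{BZG} D. Ben-Zvi and S. Gunningham, \textit{Symmetries of categorical representations and the quantum Ng\^o action}, arXiv:1712.01963.

\bibitem[Bou68]{Bou} N. Bourbaki, \textit{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

\bibitem[Gan22]{Gan} T. Gannon, \textit{The coarse quotient for affine Weyl groups and pseudo-reflection groups}, arXiv:2206.00175.

\bibitem[GG26]{GG} T. Gannon and V. Ginzburg, \textit{The coordinate ring of the universal centralizer via Demazure operators}, arXiv:2604.25842.

\bibitem[Gin17]{Gin} V. Ginzburg, \textit{Nil Hecke algebras and Whittaker $\mathcal{D}$-modules}, arXiv:1706.06751.

\bibitem[GR17a]{GR1} D. Gaitsgory and N. Rozenblyum, \textit{A study in derived algebraic geometry, Vol. I}, Math. Surveys Monogr. 221, Amer. Math. Soc., 2017.

\bibitem[GR17b]{GR2} D. Gaitsgory and N. Rozenblyum, \textit{A study in derived algebraic geometry, Vol. II}, Math. Surveys Monogr. 221, Amer. Math. Soc., 2017.

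\bibitem[JY26]{JY} X. Jin and Z. Yun, \textit{Mirror symmetry of the affine Toda systems}, arXiv:2605.21159.

\bibitem[Lon17a]{Lo} G. Lonergan, \textit{A Fourier transform for the quantum Toda lattice}, arXiv:1706.05344.

\bibitem[Lon17b]{LoRemark} G. Lonergan, \textit{A remark on descent for Coxeter groups}, arXiv:1707.01156.

\bibitem[Lur09]{Lur} J. Lurie, \textit{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem[Nee92]{Nee} A. Neeman, \textit{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992), 519--532.

\bibitem[Nev02]{Nev} T. Nevins, \textit{Descent of coherent sheaves and complexes to geometric invariant theory quotients}, arXiv:math/0206297.

\bibitem[Ryd20]{Ryd} D. Rydh, \textit{A generalization of Luna's fundamental lemma for stacks with good moduli spaces}, arXiv:2008.11118.

\bibitem[Ste64]{Ste} R. Steinberg, \textit{Differential equations invariant under finite reflection groups}, Trans. Amer. Math. Soc. \textbf{112} (1964), 392--400.

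\end{thebibliography}

\end{document}
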